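# A staircase proof of the Laudenbach–Meigniez theorems on Haefliger structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laudenbach and Meigniez split Gromov's h-principle into two theorems: formal geometries are equivalent to transversely geometric Haefliger structures, and on open manifolds such structures can be regularized. We prove both, with all parameters, from one explicit function of two variables. The main new observation is that, near the zero section, the identity of a rank $n$ vector bundle over an $n$-manifold can be deformed to a map of rank $n$ while the images of the fibres stay almost vertical. Pulling back by this deformation proves the first theorem for all four geometries at once.

## 1. Statements and earlier work

### 1.1. Setting

Let $M$ be a smooth manifold, possibly with boundary, and let $E\to M$ be a vector bundle of rank $n$. We identify $M$ with the zero section, and each fibre $E_x$ with its tangent space at $x$. We write $D$ for a closed disc of any dimension $k\ge0$.

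Let $\Gamma$ be an open subgroupoid of the groupoid of germs of diffeomorphisms of an $n$-manifold $X$. A *$\Gamma$-foliation* is a maximal atlas of local submersions to $X$ that differ by elements of $\Gamma$. A *$\Gamma$-structure* on $M$ with normal bundle $E$ is a germ along $M$ of a $\Gamma$-foliation of $E$ transverse to the fibres.

The four geometries of [LM] are the following. In the last one, $Y$ is a manifold of dimension $q\le n$.

| | $\Gamma$ consists of the germs preserving | A formal $\Gamma$-geometry on $E$ is |
|---|---|---|
| (1) | the standard symplectic form of $\mathbb R^n$ | a nondegenerate section of $\Lambda^2E^*$ |
| (2) | the standard co-oriented contact structure of $\mathbb R^n$ | a co-oriented hyperplane subbundle $S\subset E$, with a symplectic form on $S$ given up to a positive function |
| (3) | the standard codimension $q$ foliation of $\mathbb R^n$ | a rank $q$ subbundle $N\subset E$, with a germ along $M$ of a codimension $q$ foliation of $N$ transverse to the fibres |
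| (4) | the projection $\mathbb R^{n-q}\times Y\to Y$ | a fibrewise surjective bundle map $E\to TY$ |

The formal object in (3) is the "augmented $\Gamma_q$-structure" of [LM], with its normal bundle identified with its image in $E$. Every $\Gamma$-structure has an underlying formal geometry. This forgetful map is recalled in §4.

A *family* of germs, with compact parameter space, is a family of representatives on one neighbourhood of $M$, continuous in the weak $C^\infty$ topology. The neighbourhood may be shrunk at will. As in [LM, §4], there is no integrability condition in the parameter.

The homotopy types of our spaces are those defined by these families. The families over simplices form Kan complexes, so weak equivalences are homotopy equivalences. (In [LM] too, the proof is a statement about families. The word "weak" is then removed by quoting Palais; see [LM, Remark 1.6(1)].)

**Theorem A.** *Let $\Gamma$ be one of the groupoids (1)–(4), and let $\dim M\le n$. The forgetful map from $\Gamma$-structures with normal bundle $E$ to formal $\Gamma$-geometries on $E$ is a homotopy equivalence. In cases (1) and (2), this also holds when $\dim M=n+1$.*

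The case $E=TM$ is [LM, Theorem 1.5].

A manifold is *open* if none of its components is a closed manifold. Let $\mathcal F_{\exp}$ be the foliation of $TM$, near $M$, by the level sets of a Riemannian exponential map. A *concordance* is a $\Gamma$-structure on $M\times[0,1]$, here with normal bundle $TM\times[0,1]$.

**Theorem B.** *Let $\Gamma$ be any open subgroupoid as above, and let $M$ be an open $n$-manifold. Let $\xi_s$, $s\in D$, be a family of $\Gamma$-structures with normal bundle $TM$. Assume that for $s\in\partial D$ the foliation of $\xi_s$ is tangent to $\mathcal F_{\exp}$ along $M$.*

*Then there is a family of concordances starting at $\xi_s$, equal to the product concordance for $s\in\partial D$, and ending at $\Gamma$-structures tangent to $\mathcal F_{\exp}$ along $M$. In particular the final structures are regular, that is, transverse to the zero section.*

This is [LM, Theorem 1.9].

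### 1.2. Earlier proofs

For symplectic and contact structures, the existence part of Theorem A is due to Haefliger [H] when $\dim M\le n$, using Gromov's h-principle. McDuff [McD] reached $\dim M=n+1$ by convex integration. Nariman [N] improved the corresponding connectivity bound in the contact case by Mather–Thurston theory.

Laudenbach and Meigniez prove Theorem A for $E=TM$ with an iterated subdivision and a jiggling due to Thom [T]. Their symplectic and contact cases also need Moser-type lemmas and an inductive straightening of foliated boxes. The symplectic case further needs a cohomological correction that makes the isotopies Hamiltonian.

The most recent proof I know is that of Fokma, del Pino and Toussaint [FPT]. They use parametric holonomic approximation to construct wrinkled submersions into an étale space of solutions; see also [CEM]. Their work covers all open Diff-invariant relations and controls the singularities. I do not address those extensions.

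Theorem B is proved in [LM] by two jigglings and Thurston's inflation. The other known route is Gromov's h-principle on open manifolds [G], whose standard short proof uses the holonomic approximation theorem of Eliashberg and Mishachev [EM].

### 1.3. What is new

The contribution of this paper is the proofs.

* Theorem A is reduced to Lemma 2, which mentions neither a geometry nor a parameter and is proved by a formula and a cut-off. There is no triangulation, jiggling, wrinkling, Moser argument or approximation theorem. McDuff's extra dimension comes from counting the degree of a form.
* Theorem B follows the classical plan of [G, EM]: wiggle a skeleton, then push the remaining trouble to infinity. The general parametric approximation theorem is replaced by pulling back along one explicit map.

The function of Lemma 1 is the simplest instance of the interpolation used in [EM]. It is often called the mountain path, and [MT] gives another explicit version. The use of almost vertical directions comes from [T, LM]. The link between zigzags and Haefliger structures appears in [FPT].

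We use no result of these papers. We need only standard differential topology and Darboux's theorems.

## 2. The staircase

**Lemma 1.** *There is a constant $C$ such that, for all $a,b>0$, the wavy strip*
$$\{(x,y)\in\mathbb R^2:\ |y-a\cos(\pi x/b)|<a/2\}$$
*carries a smooth function $f=f_{a,b}$ with*
$$|f-x|\le b,\qquad \partial_xf=0,\qquad |\partial_yf|\le Cb/a .$$
*Moreover $f\ge0$ where $x\ge0$.*

*Proof.* Fix a smooth $\lambda:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[\frac12,\infty)$. For $j\in\mathbb Z$ and $jb\le x\le(j+1)b$, put
$$f(x,y)=jb+b\,\lambda\big((-1)^jy/a\big).$$
At a point of the strip with $x=jb$ we have $(-1)^jy/a>\frac12$. Near such a point, the formulas for $j-1$ and for $j$ both give the constant $jb$. So $f$ is smooth, and the stated properties hold with $C=\max|\lambda'|$. ∎

## 3. Lowering the rank of the identity

Put $m=\dim M$ and $r=\max(m,n)$. Let $\mathcal O$ be an open subset of the Grassmann bundle of $n$-planes tangent to $E$, containing the planes $E_x$ for all $x\in M$.

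Call a smooth map $h$, from a neighbourhood of $M$ in $E$ to $E$, *admissible* if $dh$ maps each $E_x$ isomorphically onto a plane of $\mathcal O$. The map $h$ need not preserve the fibres or the zero section.

**Lemma 2.** *There is a smooth homotopy $h_t$, $t\in[0,1]$, of admissible maps on one neighbourhood of $M$, such that $h_0=\mathrm{id}$ and $h_1$ has rank at most $r$ everywhere.*

*Proof. The model.* For $0<\delta\le1$, $x\in\mathbb R$ and $|v|<\delta/2$, consider
$$(x,v)\longmapsto\big(f_{\delta,\delta^2}(x,y),\,y\big),\qquad\text{where } y=v+\delta\cos(\pi x/\delta^2).$$
This map has rank one, because $df=\partial_yf\,dy$.

On $\mathbb R^m\times\mathbb R^n$, apply it to each pair $(x_i,v_i)$ with $i\le\min(m,n)$, and keep the other coordinates. We get a map $H_\delta$, defined for $|v|<\delta/2$, of rank $m+n-\min(m,n)=r$. By Lemma 1, uniformly on its domain,
$$H_\delta-\mathrm{id}=O(\delta),\qquad \partial_v(H_\delta-\mathrm{id})=O(\delta).\tag{$*$}$$
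The $x$-derivatives of $H_\delta$ are large, but admissibility does not involve them.

*Cutting off.* Cover $M$ by compact sets $L_1,L_2,\dots$ lying in a locally finite family of charts over which $E$ is trivial. Each chart is a copy of $\mathbb R^m$ or of $\{x_1\ge0\}$. Let $\chi_i:M\to[0,1]$ have compact support in the $i$-th chart and equal $1$ near $L_i$. Over that chart put
$$g^i_t=\mathrm{id}+t\,\chi_i(x)\,(H_{\delta_i}-\mathrm{id}),$$
and extend by the identity over the complement of $\operatorname{supp}\chi_i$. Half-space charts are preserved, by the last assertion of Lemma 1. The map $g^i_1$ has rank $r$ on a neighbourhood of $L_i$ in $E$.

*Composing.* Put $h^0_t=\mathrm{id}$ and $h^i_t=h^{i-1}_t\circ g^i_t$. We choose the $\delta_i$ successively so that:

* the maps $h^i_t$ are defined near $M$ and admissible;
* $h^i_1$ has rank at most $r$ on an open neighbourhood $R_i$ of $L_1\cup\dots\cup L_i$ in $E$.

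Suppose this holds for $i-1$. By $(*)$, as $\delta_i\to0$, the points $g^i_t(x)$ and the linear maps $dg^i_t|E_x$ converge to $x$ and to the inclusion of $E_x$. The convergence is uniform on the compact set $[0,1]\times\operatorname{supp}\chi_i$, and nothing changes elsewhere. So for small $\delta_i$ the maps $h^i_t$ are defined near $M$ and admissible, and $g^i_1(L_1\cup\dots\cup L_{i-1})\subset R_{i-1}$.

The rank of a composite is at most the rank of either factor. Hence $h^i_1$ has rank at most $r$ both on $(g^i_1)^{-1}(R_{i-1})$ and near $L_i$. This completes the induction.

By local finiteness, the sequence $h^i_t$ is eventually constant over a neighbourhood of each point of $M$. Its limit is the required homotopy. ∎

## 4. Proof of Theorem A

### 4.1. Prestructures

In each case we consider an object $\sigma$ on a manifold, and an open condition on tangent $n$-planes $\Pi$.

| | $\sigma$ is | $\Pi$ is *nondegenerate* for $\sigma$ if |
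|---|---|---|
| (1) | a closed 2-form $\Omega$ | $\Omega^{n/2}$ is nonzero on $\Pi$ |
| (2) | a co-oriented hyperplane field $\ker A$ | $A\wedge(dA)^{(n-1)/2}$ is nonzero on $\Pi$ |
| (3) | a codimension $q$ foliation $\mathcal G$ | $\Pi$ is transverse to $\mathcal G$ |
| (4) | a map $w$ to $Y$ | $dw$ is surjective on $\Pi$ |

A *prestructure* is a germ along $M$ of such an object on $E$ for which all the planes $E_x$ are nondegenerate.

On an $n$-manifold, a nondegenerate $\sigma$ is locally isomorphic to the standard model. This is Darboux's theorem in cases (1) and (2), and is immediate in cases (3) and (4). Hence a $\Gamma$-structure is the same as a pair $(\mathcal F,\sigma)$, where:

* $\mathcal F$ is a germ of a codimension $n$ foliation transverse to the fibres;
* $\sigma$ is a prestructure that is locally pulled back from the local leaf spaces of $\mathcal F$.

The forgetful map factors as
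$$\{\Gamma\text{-structures}\}\xrightarrow{\ (\mathcal F,\sigma)\mapsto\sigma\ }\{\text{prestructures}\}\xrightarrow{\ \rho\ }\{\text{formal geometries}\}.$$
Fix a metric on the bundle $E$. In the four cases, $\rho(\sigma)$ consists of:

1. the forms $\Omega|E_x$;
2. the hyperplanes $S_x=E_x\cap\ker A$, with the forms $dA|S_x$;
3. the orthogonal complements $N_x$ of $E_x\cap T\mathcal G$ in $E_x$, with the foliation $\mathcal G|N$;
4. the maps $dw|E_x$.

**Lemma 3.** *The map $\rho$ is a homotopy equivalence.*

*Proof.* We give a section $\ell$ of $\rho$, and a path of prestructures from $\sigma$ to $\ell\rho(\sigma)$. Both depend continuously on the data.

Fix a linear connection on $E$, and let $u'$ denote the vertical part of $u\in T_vE$. For sections $\alpha$ of $E^*$ and $\beta$ of $\Lambda^2E^*$, define a 1-form on $E$ by
$$A_{\alpha,\beta}(u)=\alpha(u')+\tfrac12\beta(v,u').$$
Its restriction to each fibre has value $\alpha$ at the origin and differential $\beta$.

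*Case (1).* Put $\ell(\omega)=dA_{0,\omega}$, and use the straight path.

*Case (2).* Represent the formal geometry by the unit covector $\alpha$ defining $S$ with its co-orientation, and by the 2-form $\beta$ of unit norm and kernel $S^\perp$ in the given class. (Take $\beta=0$ if $n=1$.) Put $\ell=\ker A_{\alpha,\beta}$.

Given $\sigma=\ker A$, normalize $A$ by a Riemannian metric on $E$ and use the path $\ker\big((1-t)A+tA_{\alpha,\beta}\big)$. On $E_x$ the two forms have the same co-oriented kernel $S_x$, and their differentials are positively proportional on $S_x$. So this is a path of prestructures.

*Case (3).* Let $\pi:E\to N$ be the orthogonal projection, and put $\ell(N,\mathcal X)=\pi^*\mathcal X$. For the path, pull $\mathcal G$ back by $(1-t)\,\mathrm{id}+t\pi$. These maps fix each $N_x$, which is transverse to $\mathcal G$, so the pullbacks are prestructures.

*Case (4).* Fix a metric on $Y$ and put $\ell(\Phi)=\exp\circ\,\Phi$. For small $v\in E_x$, write $w(v)=\exp_{w(x)}\tilde w(v)$. Use the path $\exp_{w(x)}\big((1-t)\tilde w(v)+t\,dw_x(v)\big)$, along which $dw|E_x$ is constant. ∎

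### 4.2. From prestructures to $\Gamma$-structures

It remains to show that $(\mathcal F,\sigma)\mapsto\sigma$ is a weak equivalence. Take a family of prestructures $\sigma_s$, $s\in D$, together with a lift to $\Gamma$-structures $(\mathcal F_s,\sigma_s)$ for $s\in\partial D$. By the usual criterion, it suffices to deform the family and its boundary lift together until the lift extends over $D$.

Let $U$ be a common domain of these objects. Let $\mathcal O$ be the set of $n$-planes tangent to $U$ that are nondegenerate for every $\sigma_s$, $s\in D$, and transverse to every $\mathcal F_s$, $s\in\partial D$. This set contains the planes $E_x$. It is open because $D$ and $\partial D$ are compact.

Take $h_t$ from Lemma 2. By admissibility, the $h_t^*\sigma_s$ are prestructures, and for $s\in\partial D$ the pairs $(h_t^*\mathcal F_s,h_t^*\sigma_s)$ are $\Gamma$-structures. This is our deformation. We show that the lift extends at $t=1$.

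**The case $\dim M\le n$.** Near $M$, the map $h_1$ has rank at most $n$ and is an immersion on the fibres. So it has constant rank $n$, and $\ker dh_1$ defines a codimension $n$ foliation $\mathcal K$ transverse to the fibres. Locally $h_1$ factors through the leaf space of $\mathcal K$. Therefore
$$(\mathcal K,\ h_1^*\sigma_s),\qquad s\in D,$$
is a family of $\Gamma$-structures. For $s\in\partial D$, the foliation $h_1^*\mathcal F_s$ contains $\mathcal K$ and has the same codimension, so it equals $\mathcal K$. Thus this family extends the boundary lift.

**The case $\dim M=n+1$, for geometries (1) and (2).** Now $h_1$ has rank at most $n+1$, so it pulls every $(n+2)$-form back to zero. Hence $\Omega=h_1^*\Omega_s$, respectively $A=h_1^*A_s$, satisfies
$$\Omega^{n/2+1}=0,\qquad\text{respectively}\qquad A\wedge(dA)^{(n+1)/2}=0 .$$
The fibres are nondegenerate near $M$. So $\Omega$ has constant rank $n$, and $dA|\ker A$ has constant rank $n-1$.

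We use the constant rank form of Darboux's theorems [B, Ch. II]. It says that the kernel of $\Omega$, respectively of $dA|\ker A$, is then integrable, and that $\Omega$, respectively $\ker A$, is locally pulled back from its leaf space.

This foliation $\mathcal K_s$ has codimension $n$, is transverse to the fibres, and depends continuously on $s$. It is the only foliation that makes $h_1^*\sigma_s$ a $\Gamma$-structure, since any such foliation is tangent to the kernel. So the family $(\mathcal K_s,h_1^*\sigma_s)$ extends the boundary lift. ∎

## 5. Proof of Theorem B

### 5.1. An almost constant approximation of the identity

**Lemma 4.** *For every $\varepsilon>0$ there are a smooth function $\varphi:\mathbb R^{n-1}\to(-\varepsilon,\varepsilon)$, a neighbourhood $V$ of its graph in $\mathbb R^n$, and a smooth map $F:V\to\mathbb R^n$ such that $|F_i-x_i|<\varepsilon$ and $|dF_i|<\varepsilon$ for all $i$.*

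*Proof.* Put $a_i=4^{-i}\varepsilon$ and $\varphi_0=0$. For $i=1,\dots,n-1$ put
$$\varphi_i=\varphi_{i-1}+a_i\cos(\pi x_i/b_i),\qquad F_i=f_{a_i,b_i}(x_i,\ x_n-\varphi_{i-1}).$$
The function $F_i$ is defined where $|x_n-\varphi_i|<a_i/2$. By Lemma 1,
$$|F_i-x_i|\le b_i,\qquad |dF_i|\le C\,\frac{b_i}{a_i}\,\big(1+\sup|d\varphi_{i-1}|\big).$$
Choose $b_1,b_2,\dots$ successively so that both bounds are less than $\varepsilon$.

Put $\varphi=\varphi_{n-1}$ and $F_n=0$. Since $|\varphi-\varphi_i|<a_i/3$, every $F_i$ is defined near the graph of $\varphi$. Since $|\varphi|<\varepsilon/3$, we have $|F_n-x_n|<\varepsilon$ near that graph. ∎

### 5.2. Moves and slopes

Assume until §5.6 that $\partial M=\emptyset$. Let $\mathcal F_s$ be the foliation of $\xi_s$.

A *move* is a family, indexed by $s\in D$, of smooth homotopies $h_{s,t}$ from a neighbourhood of $M$ in $TM$ to the domain of $\xi_s$, such that:

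* $h_{s,t}=\mathrm{id}$ if $t=0$ or $s\in\partial D$;
* the restriction of $h_{s,t}$ to each fibre is transverse to $\mathcal F_s$ at the origin.

Pulling back by $(z,t)\mapsto h_{s,t}(z)$ gives concordances from $\xi_s$ to $h_{s,1}^*\xi_s$, which are products for $s\in\partial D$. We may make them stationary near $t=0$ and $t=1$, and then concatenate them. So it suffices to reach our goal in finitely many moves.

Use $(x,v)\mapsto(x,y=\exp_xv)$ to identify a neighbourhood of $M$ in $TM$ with a neighbourhood of the diagonal in $M\times M$. The fibres are the sets $x=\text{const}$, and the leaves of $\mathcal F_{\exp}$ are the sets $y=\text{const}$. Since $\mathcal F_s$ is transverse to the fibres, it has an equation
$$dy=\theta_s(x,y)\,dx .$$
Call $\theta_s(x):=\theta_s(x,x)\in\operatorname{End}(T_xM)$ the *slope*. It vanishes for $s\in\partial D$, and our goal is to make it vanish for all $s$.

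Call an endomorphism $\theta$ *good* if $I-t\theta$ is invertible for all $t\in[0,1]$. This condition is open. It is preserved by conjugation and by multiplication by numbers in $[0,1]$. The *bad set*
$$B=\{(s,x)\in D\times M:\ \theta_s(x)\text{ is not good}\}$$
is closed and misses $\partial D\times M$. We first make $B$ empty, and then kill the slope.

### 5.3. Clearing a skeleton

*After $n$ moves, $B$ misses $D\times K$, where $K$ is the $(n-1)$-skeleton of some smooth triangulation of $M$.*

Start with any smooth triangulation. Let $0\le j<n$, and suppose that $B$ has no point over the $(j-1)$-skeleton. The open $j$-simplices have a locally finite family of disjoint tubular neighbourhoods that miss the $(j-1)$-skeleton. We work in all of them simultaneously, with compact support in each.

So let $\Delta$ be a closed $j$-simplex. Identify the tubular neighbourhood of its interior with $\mathbb R^n$, in such a way that this interior lies in $\{x_n=0\}$.

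The set $B\cap(D\times\Delta)$ is a compact subset of $(D\setminus\partial D)\times\mathbb R^n$. Choose a smooth $\tau:D\times M\to[0,1]$ that equals $1$ on this set, vanishes for $s\in\partial D$, and is supported in $D\times Q$ for a compact set $Q\subset\mathbb R^n$. Then
$$(1-\tau(s,x))\,\theta_s(x)\ \text{ is good for all }(s,x)\in D\times\Delta.\tag{$**$}$$

Take $\varphi$, $V$ and $F$ from Lemma 4, for a small $\varepsilon<1$. Let $\kappa:\mathbb R^n\to[0,1]$ be supported in $V$ and equal to $1$ near the graph of $\varphi$. Near the diagonal put
$$h_{s,t}(x,y)=(G,y),\qquad G=x+t\,\tau(s,x)\,\kappa(x)\,\big(F(y)-x\big).$$
This is understood to be the identity for $x\notin Q\cap\operatorname{supp}\kappa$. On the diagonal we have
$$G-x=O(\varepsilon),\qquad \partial_yG=O(\varepsilon),$$
uniformly and with constants independent of $\kappa$. The pullback of the equation of $\mathcal F_s$ is
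$$\big(I-\theta_s(G,y)\,\partial_yG\big)\,dy=\theta_s(G,y)\,\partial_xG\,dx .$$
For small $\varepsilon$, the matrix on the left is defined and invertible along the diagonal. So $h_{s,t}$ is a move.

Let $\theta'_s$ be the new slope. At points of the graph of $\varphi$, with $y=x$ and $t=1$, we have $\partial_xG=(1-\tau)I+O(\varepsilon)$. Hence
$$\theta'_s(x)=(1-\tau(s,x))\,\theta_s(x)+O(\varepsilon)\tag{$***$}$$
uniformly for $s\in D$ and $x$ in the part of the graph lying in $Q$. Outside $Q$ the same equality holds with no error.

Now we move $\Delta$ onto the graph. Fix a compactly supported $\chi:\mathbb R^n\to[0,1]$, independent of $\varepsilon$, that equals $1$ within distance $1$ of $Q$. Let $\psi$ be the time-one map of the vector field $\chi\,\varphi(x_1,\dots,x_{n-1})\,\partial_{x_n}$. It moves points by less than $\varepsilon$, and $\psi(\Delta)\cap Q$ lies in the graph of $\varphi$.

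Thus $(***)$ holds on all of $\psi(\Delta)$. By $(**)$, compactness and the openness of goodness, $\theta'_s$ is good on $\psi(\Delta)$ for every $s$ once $\varepsilon$ is small.

The maps $\psi$ for the various $\Delta$ combine into a diffeomorphism of $M$. Replace the triangulation by its image. The new bad set has no point over the new $j$-skeleton, which completes the induction.

### 5.4. Pushing the bad set to infinity

Let $e_{s,t}:M\to M$ be a smooth family of local diffeomorphisms, equal to the identity if $t=0$ or $s\in\partial D$. Then $e_{s,t}\times e_{s,t}$ is a move. The new slope at $x$ is conjugate to $\theta_s(e_{s,1}(x))$. So the new bad set is the preimage of $B$ under $(s,x)\mapsto(s,e_{s,1}(x))$. We construct $e_{s,t}$ so that this preimage is empty.

*Numbering the simplices.* Consider the graph whose vertices are the $n$-simplices, two being adjacent when they share a facet. It is locally finite, and its components are infinite because $M$ is open. We number its vertices $T_1,T_2,\dots$ so that each has a later neighbour.

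Suppose that finitely many vertices are numbered and that the remaining graph has only infinite components. Let $T$ be the first remaining vertex in some fixed enumeration. Deleting $T$ cuts its component into finitely many pieces, at least one of them infinite. Number the vertices of the finite pieces in order of decreasing distance to $T$ in the remaining graph, and then number $T$. Each of these vertices has a later neighbour, and only infinite components remain. Repeat.

*Emptying one simplex.* Put $B_0=B$. Suppose that the closed set $B_{i-1}$ misses $\partial D\times M$ and $D\times(K\cup T_1\cup\dots\cup T_{i-1})$. Let $T'$ be a later neighbour of $T_i$. The part of $B_{i-1}$ over $T_i\cup T'$ lies in a product $P\times Q$ of compact sets
$$P\subset D\setminus\partial D,\qquad Q\subset\operatorname{int}T_i\cup\operatorname{int}T'.$$

There is a diffeotopy $c_t$, compactly supported in $\operatorname{int}(T_i\cup T')$, with $c_0=\mathrm{id}$ and $c_1^{-1}(Q)\subset\operatorname{int}T'$. To construct $c_t^{-1}$, first shrink $Q$ radially into small neighbourhoods of the two barycentres, and then carry both barycentres into $\operatorname{int}T'$.

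Choose a smooth $\tau:D\to[0,1]$ equal to $1$ on $P$ and to $0$ on $\partial D$, and put $c^i_{s,t}=c_{t\tau(s)}$. Let $B_i$ be the preimage of $B_{i-1}$ under $(s,x)\mapsto(s,c^i_{s,1}(x))$. It is closed, and it misses $\partial D\times M$ and $D\times(K\cup T_1\cup\dots\cup T_i)$.

*The limit.* The supports of the $c^i$ form a locally finite family. So the sequence
$$c^1_{s,t}\circ c^2_{s,t}\circ\dots\circ c^i_{s,t}$$
is eventually constant near each point of $M$, uniformly in $(s,t)$. Its limit $e_{s,t}$ is a smooth family of local diffeomorphisms. If $(s,e_{s,1}(x))$ were in $B$, then $(s,x)$ would be in $B_i$ for all large $i$, which is impossible. After this move, the bad set is empty.

### 5.5. Killing the slope

Every slope is now good, so the bundle automorphisms
$$h_{s,t}(x,v)=\big(x,\,(I-t\theta_s(x))\,v\big)$$
form a move. They are the identity for $s\in\partial D$, because $\theta_s=0$ there.

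Along the zero section $dy=dx+dv$, so $\mathcal F_s$ has the equation $dv=-(I-\theta_s)\,dx$ there. Its pullback by $h_{s,1}$ has the equation
$$(I-\theta_s)\,dv=-(I-\theta_s)\,dx,$$
that is, $dy=0$. So the pullback is tangent to $\mathcal F_{\exp}$ along $M$. This proves Theorem B when $\partial M=\emptyset$.

### 5.6. Manifolds with boundary

If $\partial M\ne\emptyset$, attach an outer open collar to obtain an open manifold $M^+$ without boundary. Near $\partial M$, the structure $\xi_s$ is invariant under the flow of the lift to $\mathcal F_s$ of the collar vector field. Extend this lift over the outer collar, continuously in $s$, and transport $\xi_s$ by its flow. After shrinking the collar, we get a family of $\Gamma$-structures on $M^+$ whose bad set misses $\partial D\times M^+$.

This is the only hypothesis on $\partial D$ used in §§5.3–5.4. Apply those steps on $M^+$, restrict the concordances to $M$, and apply §5.5 on $M$. ∎
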